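# Polynomial-Space Solution of Concurrent Stochastic Emerson-Lei Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In concurrent stochastic games, the players move simultaneously and the next node is drawn at random. The complexity of these games has been open for Rabin, Streett, Muller and Emerson-Lei objectives, where the known upper bounds pass through an exponentially larger parity game. We show that concurrent stochastic Emerson-Lei games are PSPACE-complete. This holds for exact comparison of the value with a threshold, for approximation, and for limit-sure and almost-sure winning. First, we characterize the value by real-valued fixpoint equations that are nested along the Zielonka tree. Second, we replace every nested fixpoint by an infinitesimal perturbation, so that just one real unknown per game node remains.

We also apply the characterization to Rabin objectives. Every concurrent Rabin game has a parity condition on its edges that implies the Rabin condition and has the same values. As a result, approximation, limit-sure winning and almost-sure winning are NP-complete for Rabin objectives and coNP-complete for Streett objectives.

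## 1 Introduction

Games on graphs model the ongoing interaction between a system and its environment. When the two act synchronously and the effect of their actions is uncertain, the appropriate model is a concurrent stochastic game [8, 9]. Such games behave quite differently from turn-based ones. Their values can be irrational, optimal strategies need not exist, and near-optimal strategies may need infinite memory already for Büchi objectives [9, 11].

Emerson-Lei objectives are Boolean combinations of requirements that an event occurs infinitely often. They include parity, Rabin, Streett and Muller objectives without blowup. In the turn-based case their complexity is well understood. Rabin games are NP-complete and Streett games are coNP-complete [13], while Muller and Emerson-Lei games are PSPACE-complete [22]. The bounds for Rabin, Streett and Muller objectives persist when random moves are added [5, 6].

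For concurrent games, research has concentrated on parity objectives. Limit-sure winning is in NP ∩ coNP [7, 9], the value is a nested fixpoint [11], and it can be approximated in TFNP[NP] [2]. Recently, Asadi and Chatterjee [1] showed for limit-average objectives that the approximation (gap) problem is in NP ∩ coNP and the exact problem is in ∃ℝ ∩ ∀ℝ. They also discuss extensions to ω-regular objectives.

Rabin, Streett and Muller objectives are handled indirectly, by taking the product of the arena with a parity automaton of factorial size. This gives exponential time for limit-sure winning and exponential space for the exact value. The lower bounds, in contrast, are NP, coNP and PSPACE, as in the turn-based case (see the survey [8]). To our knowledge, these gaps have not been closed, even for the qualitative problems. The turn-based arguments do not carry over, as they rely on optimal strategies and on values that can be written down with polynomially many bits.

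Our starting point is an idea of Hausmann, Lehaut and Piterman [21], developed further in [20]. They solve turn-based Emerson-Lei games without building a product. The Zielonka tree of the objective only dictates the nesting of a system of fixpoint equations over the original nodes. Winning vertices contribute greatest fixpoints and intersections, and losing vertices contribute least fixpoints and unions.

We show that an analogous system over $[0,1]^V$ describes the value of a concurrent game. By itself this saves nothing, since the system has exponentially many real unknowns and its iteration need not terminate. Our main step removes the inner unknowns. To verify a lower bound $x$ on the value, it suffices to evaluate one-step matrix games at vectors

$$x-\delta_1\mathbf 1_{S_1}+\delta_2\mathbf 1_{S_2}-\delta_3\mathbf 1_{S_3}+\cdots,$$

where $S_1\supseteq S_2\supseteq\cdots$ are sets of nodes and $\delta_1\gg\delta_2\gg\cdots$ are infinitesimals. The outcome depends only on the signs of exponentially many polynomials in $|V|$ variables, and all feasible sign patterns can be enumerated in polynomial space.

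For Rabin objectives, a successful verification has only linearly many steps. We read off from it a parity condition with the same values, which gives a nondeterministic polynomial-time reduction from concurrent Rabin games to concurrent parity games. Altogether we obtain the following bounds.

| Objective | Limit-sure, almost-sure | Approximation (gap) | Exact threshold |
|---|---|---|---|
| Emerson-Lei | PSPACE-complete | PSPACE-complete | PSPACE-complete |
| Rabin | NP-complete | NP-complete | NP-hard, in ∃ℝ |
| Streett | coNP-complete | coNP-complete | coNP-hard, in ∀ℝ |

Two entries are not tight. We show that they can be improved to NP and coNP exactly if the threshold problem for concurrent parity games is in NP.

Section 2 introduces concurrent games and Zielonka trees. Section 3 develops the characterization and the polynomial-space algorithm, and Section 4 treats Rabin and Streett objectives. Proofs that are not given in the text are in the appendix.

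## 2 Concurrent Emerson-Lei Games and Zielonka Trees

*Concurrent games.* An *arena* has a set $V$ of $n$ nodes. At each node $v$, the existential player $\exists$ and the universal player $\forall$ each have a nonempty set of at most $m$ actions. They choose actions $a$ and $b$ simultaneously, and the next node is drawn from a distribution $p(v,a,b)$ on $V$. All probabilities are rational and given in binary. A *strategy* maps finite histories of nodes and actions to distributions over actions.

An *Emerson-Lei objective* consists of a coloring $\gamma:V\to2^C$ and a Boolean formula $\varphi$ over atoms $\mathsf{Inf}\,c$ for $c\in C$. We write $\mathsf{Fin}\,c$ for $\neg\mathsf{Inf}\,c$. A nonempty set $S\subseteq V$ is *winning* if $\varphi$ is true when $\mathsf{Inf}\,c$ is read as $c\in\bigcup_{v\in S}\gamma(v)$, and *losing* otherwise. A play is winning if the set of nodes that it visits infinitely often is winning. Rabin and Streett objectives have the forms

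$$\textstyle\bigvee_i(\mathsf{Inf}\,e_i\wedge\mathsf{Fin}\,f_i)\qquad\text{and}\qquad\bigwedge_i(\mathsf{Inf}\,r_i\to\mathsf{Inf}\,g_i).$$

A *game* $G$ is an arena with an objective. Its *value* at $v$ is

$$\mathsf{val}(v)=\sup_\sigma\inf_\tau\ \Pr\nolimits_v^{\sigma,\tau}(\text{the play is winning}),$$

where $\sigma$ and $\tau$ range over the strategies of $\exists$ and $\forall$. Supremum and infimum commute, here and for the expectation of every bounded Borel payoff [26, 28]. We consider four problems for a given game and node $v$.

- *Threshold:* given a rational $\alpha$, is $\mathsf{val}(v)\ge\alpha$?
- *Gap:* given $\alpha$ and $\varepsilon>0$ in binary, accept if $\mathsf{val}(v)\ge\alpha+\varepsilon$ and reject if $\mathsf{val}(v)\le\alpha-\varepsilon$. This is a promise problem.
- *Limit-sure winning:* is $\mathsf{val}(v)=1$?
- *Almost-sure winning:* does some $\sigma$ win from $v$ with probability $1$ against all $\tau$?

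Vectors are compared entrywise, $\mathbf 1_S$ is the indicator vector of $S$, and $x+c$ adds the scalar $c$ to all entries of $x$. For $x\in\mathbb R^V$, let $\mathsf{Pre}(x)(v)$ be the value of the matrix game

$$M_v(x)[a,b]=\sum_{w\in V}p(v,a,b)(w)\,x(w).$$

The operator $\mathsf{Pre}$ is monotone and satisfies $\mathsf{Pre}(x+c)=\mathsf{Pre}(x)+c$.

Every statement about games has a *dual*. It is obtained by exchanging the players, negating $\varphi$, and replacing each vector $x$ by $1-x$.

*Zielonka trees.* We use Zielonka trees [12, 31] over sets of nodes, as if every node had its own color. Games have nodes and trees have vertices.

**Definition 1.** For a winning set $S$, let $R(S)$ consist of the maximal losing subsets of $S$. For a losing set $S$, let $R(S)$ consist of its maximal winning subsets. The *Zielonka tree* has a root labeled $V$, and a vertex labeled $S$ has one child for each set in $R(S)$.

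The tree can be exponentially large, but its height is at most $n$, and $R(S)$ can be enumerated in polynomial space.

**Example 2.** Take the objective $\mathsf{Inf}\,f_1\wedge\mathsf{Inf}\,f_2$. The arena has nodes $u$ and $w$ with colors $f_1$ and $f_2$, a sink $\top$ with both colors, and an uncolored sink $\bot$. The moves at $u$ are as follows, with $\exists$ choosing the row. The moves at $w$ are symmetric.

| | pass | block |
|---|---|---|
| wait | $w$ | $u$ |
| stop | $\bot$ | $\frac12\top+\frac12\bot$ |

The set $\{u,w\}$ is winning, and $R(\{u,w\})=\{\{u\},\{w\}\}$. Let $x_t$ assign $1$ to $\top$, $0$ to $\bot$, and $t$ to both $u$ and $w$. Every $x_t$ with $t\in[0,1]$ is a fixpoint of $\mathsf{Pre}$, so the one-step equations do not determine the value.

## 3 Solving Concurrent Emerson-Lei Games

We first derive fixpoint equations from the Zielonka tree. We then turn them into a recursive test for lower bounds on the value, and finally run this test on sign patterns in place of real vectors.

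*Fixpoint equations.* For $S\subseteq V$ and $x\in[0,1]^V$, the *stopped game* $G_S(x)$ is played like $G$ until the play is at a node $w\notin S$, possibly the initial one. It then ends with payoff $x(w)$. A play that stays in $S$ has payoff $1$ if it is winning and $0$ otherwise. Let $\mathsf{Val}_S(x)\in[0,1]^V$ be the vector of values of $G_S(x)$. It agrees with $x$ outside $S$ and does not depend on the entries of $x$ in $S$. In particular, $\mathsf{Val}_V(x)=\mathsf{val}$.

**Lemma 3.** *Let $S\subseteq V$, $x,y\in[0,1]^V$ and $c\ge0$.*

1. *If $x\le y+c$, then $\mathsf{Val}_S(x)\le\mathsf{Val}_S(y)+c$.*
2. *The vector $z=\mathsf{Val}_S(x)$ satisfies $\mathsf{Pre}(z)=z$ on $S$, and $\mathsf{Val}_T(z)=z$ for all $T\subseteq S$.*

The next lemma combines the classical strategy that cycles through the children of a winning vertex [12, 31] with summable errors, as used for concurrent Büchi games [9, 11].

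**Lemma 4.** *Let $x\in[0,1]^V$, and let $S_1,\dots,S_q\subseteq S$ be such that every losing subset of $S$ is contained in some $S_i$. If $x\le\mathsf{Pre}(x)$ on $S$ and $x\le\mathsf{Val}_{S_i}(x)$ for all $i$, then $x\le\mathsf{Val}_S(x)$.*

**Theorem 5.** *Let $S\neq\emptyset$. Among the vectors $y\in[0,1]^V$ that agree with $x$ outside $S$, the vector $\mathsf{Val}_S(x)$ is*

- *the greatest solution of $y=\min\big(\{\mathsf{Pre}(y)\}\cup\{\mathsf{Val}_T(y)\mid T\in R(S)\}\big)$ on $S$, if $S$ is winning;*
- *the least solution of $y=\max\big(\{\mathsf{Pre}(y)\}\cup\{\mathsf{Val}_T(y)\mid T\in R(S)\}\big)$ on $S$, if $S$ is losing.*

*Proof.* It is a solution by Lemma 3.2. If $S$ is winning, then every solution $y$ satisfies $y\le\mathsf{Val}_S(y)=\mathsf{Val}_S(x)$ by Lemma 4. The other case is dual. ∎

This is a real-valued counterpart of the equation system of [21]. For parity objectives and their generalization to priority games, related characterizations appear in [11, 23].

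*Eliminating the inner fixpoints.* The key is to verify an inequality for all stopped games inside $S$ at once.

**Definition 6.** Let $x\in[0,1]^V$. We write $\mathsf{Low}(S,x)$ if $x\le\mathsf{Val}_T(x)$ for all $T\subseteq S$. Dually, we write $\mathsf{Up}(S,x)$ if $x\ge\mathsf{Val}_T(x)$ for all $T\subseteq S$.

Both properties hold for $S=\emptyset$ and are inherited by subsets of $S$. By Lemma 3.2, both $\mathsf{Low}(V,\mathsf{val})$ and $\mathsf{Up}(V,\mathsf{val})$ hold. Taking $T=V$ in the definition shows that

$$\mathsf{val}\text{ is the greatest }x\text{ with }\mathsf{Low}(V,x)\text{, and the least }x\text{ with }\mathsf{Up}(V,x).\tag{1}$$

Below, "for all small $\delta$" means for all $\delta$ in some interval $(0,\varepsilon)$.

**Lemma 7.** *The following statements and their duals hold for vectors in $[0,1]^V$.*

1. *If $\mathsf{Low}(S,x)$, then $x\le\mathsf{Pre}(x)$ on $S$.*
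2. *Let $\mathsf{Low}(S,y)$, $T\subseteq S$ and $c\ge0$. If $x\ge y-c$, with equality on $T$, then $\mathsf{Low}(T,x)$.*
3. *If $T\ne\emptyset$ and $\delta>0$, then $\mathsf{Low}(T,x)$ and $\mathsf{Up}(T,x-\delta\mathbf 1_T)$ do not both hold.*
4. *If $\mathsf{Low}(S,x)$ fails, then there is a nonempty $T\subseteq S$ such that $x>0$ on $T$ and $\mathsf{Up}(T,x-\delta\mathbf 1_T)$ holds for all small $\delta$.*

Thus a wrong lower bound can always be refuted by lowering it *uniformly* on a set of nodes. This is what replaces a real vector by a choice among finitely many sets. For reachability objectives, related ideas are Everett's strict inequalities [15] and the deflation of end components [18].

**Theorem 8.** *Let $S\ne\emptyset$ and $x\in[0,1]^V$.*

1. *If $S$ is winning, then $\mathsf{Low}(S,x)$ holds if and only if $x\le\mathsf{Pre}(x)$ on $S$ and $\mathsf{Low}(T,x)$ holds for all $T\in R(S)$.*
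2. *If $S$ is losing, then $\mathsf{Low}(S,x)$ holds if and only if some nonempty $T\subseteq S$ satisfies $\mathsf{Low}(S\setminus T,x)$ and one of the following.*
   - *(a) $T=\{v\}$ and $x(v)=0$.*
   - *(b) $T=\{v\}$, $x>0$ on $S$, and $\mathsf{Pre}(x-\delta\mathbf 1_S)(v)>x(v)-\delta$ for all small $\delta$.*
   - *(c) $T\ne S$, $x>0$ on $S$, and for all small $\delta$ we have $\mathsf{Low}(T,x-\delta\mathbf 1_S+\delta'\mathbf 1_T)$ for all small $\delta'$ (depending on $\delta$).*

**Example 9.** In Example 2, part 1 reduces $\mathsf{Low}(\{u,w\},x_t)$ to $\mathsf{Low}(\{u\},x_t)$ and its symmetric counterpart. For $t>0$, condition (b) asks whether the matrix game

$$\begin{pmatrix}t&t-\delta\\0&1/2\end{pmatrix}$$

has value above $t-\delta$ for all small $\delta$. If $t\le1/2$, then $\exists$ achieves this by stopping with a positive probability below $\delta/t$. If $t>1/2$, then $\forall$ prevents it by blocking. Hence $\mathsf{val}(u)=\mathsf{val}(w)=1/2$.

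*The algorithm.* A property $P$ of positive reals $\delta_1,\dots,\delta_d$ holds *eventually* if

$$\exists\varepsilon_1>0\ \forall\delta_1\in(0,\varepsilon_1)\ \cdots\ \exists\varepsilon_d>0\ \forall\delta_d\in(0,\varepsilon_d).\ P.$$

If finitely many properties hold eventually, then so does their conjunction. A nonzero real polynomial in $\delta_1,\dots,\delta_d$ eventually has the sign of its *leading coefficient*. This is the coefficient of the monomial with the least exponent of $\delta_d$, with ties broken by the least exponent of $\delta_{d-1}$, and so on.

A *term of length $d$* over $x$ is an expression $\xi=x+\delta_1e_1+\dots+\delta_de_d$ with $e_j\in\{-1,0,1\}^V$. Algorithm 1 applies Theorem 8 to terms. Brackets denote the test whether a comparison holds eventually.

**Algorithm 1.** $\mathrm{Check}(S,\xi)$, where $\xi$ has length $d$.

1. If $S=\emptyset$, return true.
2. If $S$ is winning, return
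$$\bigwedge_{v\in S}[\mathsf{Pre}(\xi)(v)\ge\xi(v)]\ \wedge\bigwedge_{T\in R(S)}\mathrm{Check}(T,\xi).$$
3. If $[\xi(v)=0]$ for some $v\in S$, return $\mathrm{Check}(S\setminus\{v\},\xi)$ for the first such $v$.
4. Put $\xi'=\xi-\delta_{d+1}\mathbf 1_S$. Return true if one of the following holds, and false otherwise:
   - $[\mathsf{Pre}(\xi')(v)>\xi'(v)]\wedge\mathrm{Check}(S\setminus\{v\},\xi)$ for some $v\in S$;
   - $\mathrm{Check}(T,\xi'+\delta_{d+2}\mathbf 1_T)\wedge\mathrm{Check}(S\setminus T,\xi)$ for some $T$ with $\emptyset\ne T\subsetneq S$.

Every recursive call has a smaller set, so all terms that arise from $\mathrm{Check}(V,x)$ have length at most $2n$. The *sign condition* of a point $x$ for a family of polynomials is the list of their signs at $x$.

**Lemma 10.** *From the arena one can compute in polynomial space a family $\mathcal P$ of at most exponentially many integer polynomials in the $n$ entries of $x$, of degree at most $m$ and with coefficients of polynomial bit length, such that the following holds. For every $x\in\mathbb R^V$, every term $\xi$ over $x$ of length at most $2n$, and every node $v$, the signs of*

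$$\mathsf{Pre}(\xi)(v)-\xi(v),\qquad \xi(v),\qquad 1-\xi(v)$$

*are eventually constant. They can be computed in polynomial space from $v$, the vectors $e_j$, and read access to the sign condition of $x$ for $\mathcal P$.*

**Lemma 11.** *Let $x\in[0,1]^V$. In every call $\mathrm{Check}(S,\xi)$ that arises from $\mathrm{Check}(V,x)$, we eventually have $\xi\in[0,1]^V$. If the call returns true, then $\mathsf{Low}(S,\xi)$ holds eventually, and otherwise it fails eventually. In particular, $\mathrm{Check}(V,x)$ returns true if and only if $\mathsf{Low}(V,x)$.*

We need two results from real algebraic geometry.

**Fact 12.**

1. ([30, Prop. 4.1], in the form of [25, Thm. 1].) Consider $s$ integer polynomials in $n$ variables, of degree at most $D$ and with $L$-bit coefficients. They have $(sD)^{O(n)}$ sign conditions that are attained in $\mathbb R^n$. Given the polynomials in dense representation, these can be enumerated, entry by entry, in work space $(\log L)(n\log(sD))^{O(1)}$.
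2. ([3, Thm. 14.16].) Consider a formula over the reals with one block of $k$ existential quantifiers and integer polynomials of degree at most $D\ge2$. It is equivalent to a quantifier-free formula with integer polynomials of degree $D^{O(k)}$.

**Theorem 13.** *The threshold problem for concurrent stochastic Emerson-Lei games is in PSPACE. Moreover, every value is an algebraic number of degree $(m+1)^{O(n)}$, regardless of the objective.*

*Proof.* By (1), we have $\mathsf{val}(v)\ge\alpha$ if and only if some $x\in[0,1]^V$ satisfies $x(v)\ge\alpha$ and $\mathsf{Low}(V,x)$. Add $x(v)-\alpha$ to $\mathcal P$, with its denominator cleared. By Lemmas 10 and 11, all three requirements on $x$ depend only on its sign condition.

We go through the attained sign conditions by their index. For each one, we check the first two requirements and then run Algorithm 1. Signs are recomputed on demand by Fact 12.1, and so are the bits of the polynomials that this computation reads. The recursion has depth at most $n$, and each call stores polynomially many bits. Hence the whole procedure uses polynomial space.

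By the dual of Lemma 11, the sign condition for $\mathcal P$ also determines $\mathsf{Up}(V,x)$. So by (1), no other point has the same sign condition as $\mathsf{val}$. The set $\{\mathsf{val}(v)\}$ is therefore defined by an existential formula with $n$ quantifiers and degree at most $m$. By Fact 12.2, it is defined by the signs of univariate integer polynomials of degree $(m+1)^{O(n)}$. As it is a single point, one of the nonzero polynomials vanishes there. ∎

*Almost-sure winning.* For $W\subseteq V$, let $G[W]$ be the following game on $W$ and a new losing sink. We delete every action of $\exists$ that leaves $W$ with positive probability against some action of $\forall$. Nodes with no remaining action lead to the sink. For a Rabin objective, the sink is uncolored. Otherwise it gets a new color $c$, and we add the conjunct $\mathsf{Fin}\,c$, which can be written as a Streett pair. The type of the objective is thus preserved.

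The second part of the next lemma uses a known restarting argument, see e.g. [4, 16].

**Lemma 14.** *Let $W^*$ be the set of almost-surely winning nodes of $G$.*

1. *If $W^*\subseteq W$, then all nodes of $W^*$ have value $1$ in $G[W]$.*
2. *If all nodes of $W$ have value $1$ in $G[W]$, then $W\subseteq W^*$.*

**Corollary 15.** *The threshold, gap, limit-sure and almost-sure problems for concurrent stochastic Emerson-Lei games are PSPACE-complete.*

*Proof.* The first three are in PSPACE by Theorem 13. For the fourth, start with $W=V$ and remove a node with value below $1$ in $G[W]$ as long as there is one. By Lemma 14, this ends with $W=W^*$. On turn-based deterministic arenas, where all values are $0$ or $1$, each of the four problems decides the winner, which is PSPACE-hard [22]. ∎

**Remark 16.** The algorithm accesses the objective only by asking whether a set is winning. The upper bounds therefore hold for every representation of Muller objectives in which this can be decided in polynomial space, including circuits and Zielonka DAGs. The degree bound has the right order, since degree $m^{n-1}$ occurs already in Shapley's stopping games [19].

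## 4 Concurrent Rabin and Streett Games

We now apply Section 3 to Rabin objectives. Their Zielonka trees do not branch at winning vertices, and at losing vertices a successful run of Algorithm 1 only needs calls on disjoint sets. We turn such a run into a parity condition, and then transfer known upper bounds.

### 4.1 Decompositions

For a Rabin objective, a union of losing sets is losing. Indeed, if the union satisfies pair $i$, then so does a member that contains the color $e_i$. Let $\mathsf{los}(S)$ be the union of all losing subsets of $S$. It can be computed in polynomial time: as long as the current set satisfies some pair $i$, remove all nodes with color $e_i$. For a winning set $S$, we have $R(S)=\{\mathsf{los}(S)\}$ if $\mathsf{los}(S)\neq\emptyset$, and $R(S)=\emptyset$ otherwise.

**Definition 17.** A *decomposition* $\mathcal D$ of a Rabin game is a tree of nonempty subsets of $V$, with root $V$, such that

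- the children of each set $S$ are pairwise disjoint proper subsets of $S$, and
- the set of children of a winning set $S$ is $R(S)$.

For nonempty $I\subseteq V$, the sets in $\mathcal D$ that contain $I$ form a path from the root. We let $\mathsf{anchor}(I)$ be the lowest of them. For $u,w\in V$ and $S=\mathsf{anchor}(\{u,w\})$, put

$$\Omega_{\mathcal D}(u,w)=\begin{cases}2|S|&\text{if }S\text{ is winning},\\2|S|-1&\text{if }S\text{ is losing}.\end{cases}$$

Let $\mathsf{val}_{\mathcal D}$ be the value of the objective that the greatest priority $\Omega_{\mathcal D}(v_i,v_{i+1})$ occurring infinitely often along $v_0v_1\ldots$ is even.

The anchors and priorities are modeled on the reduction in [21]. The trees resemble Rabin measures [24] and the decompositions of turn-based Rabin games in [27].

A decomposition has fewer than $2n$ vertices and can be recognized in polynomial time. By storing the previous node, we obtain $\mathsf{val}_{\mathcal D}$ as the value of a concurrent parity game with $n^2$ nodes and $2n$ priorities.

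**Theorem 18.** *In a concurrent stochastic Rabin game, every decomposition $\mathcal D$ satisfies $\mathsf{val}_{\mathcal D}\le\mathsf{val}$, and some decomposition satisfies $\mathsf{val}_{\mathcal D}=\mathsf{val}$.*

For the second claim, we take $\mathcal D$ from a successful run of $\mathrm{Check}(V,\mathsf{val})$ and show that the same run proves the lower bound for the parity objective.

**Remark 19.** There is no such parity condition for Streett objectives in general. Suppose that $\exists$ chooses between two cycles through a common node and must take both infinitely often. The value is $1$. However, a parity condition on the edges that rejects each of the two cycles rejects every play.

### 4.2 Bounds for Parity Games

Recall that ∃ℝ is the class of problems that reduce in polynomial time to the existential theory of the reals, and that ∀ℝ consists of their complements.

**Fact 20.**

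1. ([7, 9].) Limit-sure winning in concurrent stochastic parity games is in NP ∩ coNP.
2. ([1].) For concurrent stochastic games whose payoff is the limit average of rational rewards in $[0,1]$, the gap problem is in NP ∩ coNP and the threshold problem is in ∃ℝ ∩ ∀ℝ.

We need the second item for parity objectives, and claim no novelty for these bounds. The next lemma derives them from the statement above.

**Lemma 21.** *A concurrent stochastic parity game can be transformed in polynomial time into a limit-average game with rewards in $\{0,1\}$ that contains, for each original node, a node with the same value.*

Parity objectives are closed under duality. Hence, for parity games, both $\mathsf{val}(v)=1$ and $\mathsf{val}(v)>0$ can be verified in NP, and both $\mathsf{val}(v)\ge\alpha$ and $\mathsf{val}(v)>\alpha$ can be verified in ∃ℝ.

### 4.3 Complexity of Rabin and Streett Games

**Theorem 22.** *For concurrent stochastic Rabin games, the limit-sure, almost-sure and gap problems are NP-complete, and the threshold problem is in ∃ℝ. For Streett games, the first three problems are coNP-complete, and the threshold problem is in ∀ℝ.*

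*Proof.* Hardness holds already for turn-based deterministic games [13].

For Rabin games, Theorem 18 gives $\mathsf{val}(v)=\max_{\mathcal D}\mathsf{val}_{\mathcal D}(v)$. We guess $\mathcal D$ and apply Section 4.2. This places $\mathsf{val}(v)=1$ and $\mathsf{val}(v)>0$ in NP. It places $\mathsf{val}(v)\ge\alpha$ and $\mathsf{val}(v)>\alpha$ in ∃ℝ, since this class consists of the problems with a polynomial-time verifier over the reals [14], and $\mathcal D$ can be made part of the witness.

The same guess places the gap problem in NP. If $\mathsf{val}(v)\ge\alpha+\varepsilon$, then some $\mathcal D$ gives a positive instance. If $\mathsf{val}(v)\le\alpha-\varepsilon$, then every $\mathcal D$ gives a negative instance. For almost-sure winning, we guess a set $W\ni v$ and verify that all its nodes have value $1$ in $G[W]$. This is correct by Lemma 14.

The dual of a Streett game is a Rabin game with value $1-\mathsf{val}$. So for Streett games, $\mathsf{val}(v)<1$ and the negative instances of the gap problem can be verified in NP, and $\mathsf{val}(v)<\alpha$ can be verified in ∃ℝ. To refute almost-sure winning, we guess distinct nodes $u_1,\dots,u_\ell=v$ and verify that each $u_i$ has value below $1$ in $G[V\setminus\{u_1,\dots,u_{i-1}\}]$. By Lemma 14.1 and induction, no $u_i$ is in $W^*$. Conversely, if $v\notin W^*$, then the procedure in Corollary 15 produces such a sequence. ∎

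If the threshold problem for concurrent parity games is in NP, then so is the one for Rabin games, by the same guess. The converse holds since parity objectives are Rabin objectives. The corresponding statement for Streett games and coNP holds with the strict comparison $\mathsf{val}(v)>\alpha$ for parity games.

## 5 Conclusions and Future Work

Concurrent stochastic Emerson-Lei games are PSPACE-complete, just like their turn-based deterministic special case. The solution keeps the fixpoint equations on the original arena and replaces their inner variables by infinitesimal perturbations. For Rabin and Streett objectives, the same characterization gives the turn-based complexity for approximation, limit-sure winning and almost-sure winning.

The exact threshold problem for Rabin games remains between NP and ∃ℝ, and progress on its upper bound is now a question about parity games. Our algorithm enumerates sign conditions and is not meant to be practical. It would be interesting to use Theorem 8 as a stopping criterion for numerical methods, in the way that deflation is used for reachability games [18].

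## Appendix

**Proof of Lemma 3.** For part 1, the payoff of every play in $G_S(x)$ exceeds its payoff in $G_S(y)$ by at most $c$.

For part 2, let $\theta$ be either the time $1$, for plays that start in $S$, or the first time at which the play is outside $T$. In both cases, $\theta$ is not later than the end of $G_S(x)$. If $\theta$ is finite, then the payoff of a play in $G_S(x)$ equals that of its suffix from time $\theta$, because winning does not depend on finite prefixes.

Let $H$ be the game that stops at time $\theta$ and pays the entry of $z$ at the current node. Plays with $\theta=\infty$ keep their payoff. The value of $H$ is $\mathsf{Pre}(z)$ in the first case and $\mathsf{Val}_T(z)$ in the second. Either player can play $\varepsilon$-optimally in $H$ until time $\theta$, and from then on $\varepsilon$-optimally in $G_S(x)$. This guarantees the value of $H$ in $G_S(x)$, up to $2\varepsilon$. So $H$ and $G_S(x)$ have the same value, namely $z$. ∎

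**Proof of Lemma 4.** By adding the empty set we may assume $q\ge1$. Fix an initial node $v\in S$ and $\varepsilon>0$. The existential player plays in phases $j=0,1,\ldots$ until the play leaves $S$. Let phase $j$ start at $u\in S$, and put $i=(j\bmod q)+1$.

- She follows an $\varepsilon2^{-j}$-optimal strategy for $G_{S_i}(x)$ from $u$ until the play is at a node $w\notin S_i$, possibly $w=u$.
- If $w\in S$, she plays one optimal mixed action of $M_w(x)$. If the next node is in $S$, phase $j+1$ starts there.

Fix any strategy of $\forall$, and let $Z$ be the payoff in $G_S(x)$. Put $Z_j=x(u)$ if phase $j$ starts at $u$, and $Z_j=Z$ if phase $j$ never starts. In the latter case $Z_{j+1}=Z_j$.

Condition on a history at which phase $j$ starts at $u$. If the play then stays in $S_i$ forever, or if $w\notin S$, then $Z_{j+1}$ is the payoff in $G_{S_i}(x)$. If $w\in S$, then the extra step makes the conditional expectation of $Z_{j+1}$ at least $\mathsf{Pre}(x)(w)\ge x(w)$, and $x(w)$ is again that payoff. So the conditional expectation of $Z_{j+1}$ is at least

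$$\mathsf{Val}_{S_i}(x)(u)-\varepsilon2^{-j}\ \ge\ x(u)-\varepsilon2^{-j}.$$

It follows that $\mathbb E[Z_j]\ge x(v)-2\varepsilon$ for all $j$.

If some phase never starts, then $Z_j=Z$ for all large $j$. Otherwise the play stays in $S$ and is outside each $S_i$ infinitely often. The set of nodes that it visits infinitely often is then contained in no $S_i$, so it is winning and $Z=1$. In both cases $Z\ge\limsup_jZ_j$. Since the $Z_j$ are bounded, Fatou's lemma gives

$$\mathbb E[Z]\ge\limsup_j\mathbb E[Z_j]\ge x(v)-2\varepsilon.$$

As $\varepsilon$ was arbitrary, $x(v)\le\mathsf{Val}_S(x)(v)$. ∎

**Proof of Lemma 7.**

1. Let $v\in S$, $y=\mathsf{Val}_{\{v\}}(x)$ and $c=y(v)-x(v)\ge0$. Then $y\le x+c$. By Lemma 3.2,
$$x(v)+c=y(v)=\mathsf{Pre}(y)(v)\le\mathsf{Pre}(x)(v)+c.$$

2. Let $U\subseteq T$. By Lemma 3.1, $\mathsf{Val}_U(x)\ge\mathsf{Val}_U(y)-c\ge y-c$, and $y-c$ equals $x$ on $U$. Outside $U$, we have $\mathsf{Val}_U(x)=x$.

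3. If both hold, then on $T$ we have $x\le\mathsf{Val}_T(x)=\mathsf{Val}_T(x-\delta\mathbf 1_T)\le x-\delta$, a contradiction.

4. There is $U\subseteq S$ such that, for $y=\mathsf{Val}_U(x)$, the greatest entry $c$ of $x-y$ is positive. Let $T$ be the set of nodes where it is attained. Then $T\subseteq U$, since $y=x$ outside $U$. Also $x\ge c>0$ on $T$. For all small $\delta$ we have $\delta\le c$ and
$$x-\delta\mathbf 1_T\le y+(c-\delta),$$
with equality on $T$. Lemma 3.2 gives $\mathsf{Up}(U,y)$, so the dual of part 2 gives $\mathsf{Up}(T,x-\delta\mathbf 1_T)$. ∎

**Proof of Theorem 8.**

*Part 1.* The conditions are necessary by Lemma 7.1 and inheritance to subsets. Conversely, assume that they hold and let $U\subseteq S$. Every losing subset of $U$ is contained in $U\cap T$ for some $T\in R(S)$, and $\mathsf{Low}(T,x)$ gives $x\le\mathsf{Val}_{U\cap T}(x)$. Lemma 4, applied to $U$ and these sets, yields $x\le\mathsf{Val}_U(x)$.

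*Part 2, sufficiency.* Let $T$ be as stated, and suppose that $\mathsf{Low}(S,x)$ fails. By Lemma 7.4, there is a nonempty $U\subseteq S$ such that $x>0$ on $U$ and $\mathsf{Up}(U,x-\delta\mathbf 1_U)$ for all small $\delta$. By Lemma 7.3, $\mathsf{Low}(U,x)$ fails. Since $\mathsf{Low}(S\setminus T,x)$ holds, the set $U'=U\cap T$ is nonempty.

In case (a), this contradicts $x>0$ on $U$. In the other two cases, fix a sufficiently small $\delta\le\min_Sx$ and put $z=x-\delta\mathbf 1_U$. Then $\mathsf{Up}(U,z)$ holds, and $z\ge x-\delta\mathbf 1_S$ with equality on $U$.

In case (b), we have $v\in U$ and

$$\mathsf{Pre}(z)(v)\ge\mathsf{Pre}(x-\delta\mathbf 1_S)(v)>x(v)-\delta=z(v).$$

This contradicts the dual of Lemma 7.1.

In case (c), pick $\delta'\in(0,\delta]$ such that $\mathsf{Low}(T,y)$ holds for $y=x-\delta\mathbf 1_S+\delta'\mathbf 1_T$. The vector $z+\delta'\mathbf 1_{U'}$ equals $y$ on $U$, and outside $U$ it equals $x\ge y$. Lemma 7.2 with $c=0$ gives $\mathsf{Low}(U',z+\delta'\mathbf 1_{U'})$. As $\mathsf{Up}(U',z)$ also holds, this contradicts Lemma 7.3.

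*Part 2, necessity.* Assume $\mathsf{Low}(S,x)$. Then $\mathsf{Low}(S\setminus T,x)$ holds for every $T$. If $x$ has a zero in $S$, then (a) holds. Otherwise let $\delta_0=\min_Sx>0$, and put $x_\delta=x-\delta\mathbf 1_S$ for $\delta\in(0,\delta_0]$.

By Lemma 7.3, $\mathsf{Up}(S,x_\delta)$ fails. Since $S$ is losing, the dual of part 1 leaves two possibilities.

- Some $v\in S$ satisfies $\mathsf{Pre}(x_\delta)(v)>x_\delta(v)$.
- $\mathsf{Up}(S',x_\delta)$ fails for some $S'\in R(S)$. The dual of Lemma 7.4 then gives a nonempty $T\subseteq S'\subsetneq S$ with $\mathsf{Low}(T,x_\delta+\delta'\mathbf 1_T)$ for all small $\delta'$.

Call such a node $v$, or such a set $T$, a *witness for $\delta$*. For $\eta\in[\delta,\delta_0]$ we have $x_\eta\ge x_\delta-(\eta-\delta)$, with equality on $S$. Hence a witness for $\delta$ is also a witness for $\eta$. For a node, this follows from

$$\mathsf{Pre}(x_\eta)(v)\ge\mathsf{Pre}(x_\delta)(v)-(\eta-\delta)>x_\eta(v).$$

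For a set, it follows from Lemma 7.2 with $c=\eta-\delta$.

There are finitely many nodes and sets, so one of them is a witness for arbitrarily small $\delta$. It is then a witness for all $\delta\in(0,\delta_0]$, which gives (b) or (c). ∎

**Proof of Lemma 10.** We first express the sign of the value of a real $k\times l$ matrix game $N$ by the signs of its minors. The value is nonnegative if and only if the cone

$$K=\{z\in\mathbb R^k\mid h\cdot z\ge0\text{ for all columns }h\text{ of }(I_k\mid N)\}$$

contains a nonzero vector. The cone is pointed, so this is the case if and only if it has an extreme ray. Such a ray is orthogonal to $k-1$ linearly independent columns $h_1,\dots,h_{k-1}$. It is therefore spanned by the vector $z$ that satisfies $h\cdot z=s\det(h_1,\dots,h_{k-1},h)$ for all $h\in\mathbb R^k$, for some $s\in\{-1,1\}$.

Thus the value is nonnegative if and only if, for some choice of $h_1,\dots,h_{k-1}$ and $s$, the numbers $s\det(h_1,\dots,h_{k-1},h)$ for the columns $h$ are all nonnegative and not all zero. Each of these determinants is $0$, $\pm1$, or a minor of $N$ up to sign. Applying the same criterion to $-N^{\mathsf T}$ tells whether the value is nonpositive. Both criteria can be evaluated in polynomial space from the signs of the minors.

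Let $Q$ be the product of all denominators in the arena. For a node $v$ and a term $\xi$, padded with zero vectors to length $2n$, put

$$N[a,b]=Q\cdot\big(M_v(\xi)[a,b]-\xi(v)\big).$$

The value of $N$ is $Q\cdot(\mathsf{Pre}(\xi)(v)-\xi(v))$. Its entries are linear forms in the $3n$ variables $x,\delta_1,\dots,\delta_{2n}$, with integer coefficients of absolute value at most $2Q$. View each minor of $N$ as a polynomial in the $\delta_j$ whose coefficients are polynomials in $x$. Let $\mathcal P$ consist of all these coefficients, for all $v$ and $\xi$, together with all $x(v)$ and $1-x(v)$.

The family has at most $n\cdot3^{2n^2}\cdot4^m\cdot(m+1)^{2n}+2n$ members, each of degree at most $m$. Every integer coefficient is a signed sum of at most $m!\,(3n)^m$ products of at most $m$ integers bounded by $2Q$. So it has polynomial bit length and can be computed in polynomial space.

The sign condition of $x$ tells, for each minor, whether it vanishes identically in the $\delta_j$, and otherwise the sign of its leading coefficient. Hence all minors, and with them the value of $N$, have eventually constant signs that can be computed in polynomial space. The eventual sign of $\xi(v)$ is that of the first nonzero number among $x(v),e_1(v),e_2(v),\ldots$, and is zero if there is none. The case of $1-\xi(v)$ is analogous. ∎

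**Proof of Lemma 11.** New terms are formed only in step 4. At that point $\xi$ is eventually in $[0,1]^V$ and, since step 3 did not apply, eventually positive on $S$. Eventually we have $\delta_{d+2}<\delta_{d+1}<\min_S\xi$, so the new terms are eventually in $[0,1]^V$ as well.

We prove the second claim by induction on $|S|$. It is trivial for $S=\emptyset$. Otherwise, consider the finitely many tests and recursive calls in the definition of $\mathrm{Check}(S,\xi)$. By Lemma 10 and the induction hypothesis, each of the corresponding statements eventually has the truth value that is computed for it.

So, eventually in $\delta_1,\dots,\delta_d$, the real vector $\xi$ is such that all these statements have their computed truth values. For statements that involve $\delta_{d+1}$ or $\delta_{d+2}$, this means for all small $\delta_{d+1}$ and then all small $\delta_{d+2}$. Apply Theorem 8 to such a vector.

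- Step 2 evaluates the condition of part 1.
- In step 3, $\mathsf{Low}(S,\xi)$ is equivalent to $\mathsf{Low}(S\setminus\{v\},\xi)$, by case (a) and inheritance to subsets.
- In step 4, case (a) is impossible, and the two alternatives evaluate cases (b) and (c).

In each case, the returned value is the truth value of $\mathsf{Low}(S,\xi)$. ∎

**Proof of Lemma 14.** For part 1, let $\sigma$ win almost surely from $v\in W^*$. Call a history *possible* if it has positive probability under $\sigma$ and some strategy of $\forall$. The continuation of $\sigma$ after a possible history again wins almost surely. Otherwise $\forall$ could produce that history with positive probability and then spoil the continuation. Hence all possible histories end in $W^*$, and after them $\sigma$ uses only actions that stay in $W^*$ against every action of $\forall$. These actions are available in $G[W]$, so $\sigma$ wins almost surely there too.

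For part 2, no node of $W$ leads to the sink, as it would have value $0$. So all plays of $G[W]$ from $W$ stay in $W$. For each $v\in W$, fix a strategy $\sigma_v$ in $G[W]$ that wins from $v$ with probability at least $3/4$. For a history $h$, let $g(h)$ be the winning probability that the continuation of $\sigma_v$ after $h$ guarantees. A *restart* occurs at the first history with $g(h)<1/2$.

Against any strategy of $\forall$, a restart has probability at most $1/2$. Indeed, after a restart $\forall$ could switch to a strategy under which $\sigma_v$ loses with conditional probability above $1/2$, whereas $\sigma_v$ loses with probability at most $1/4$ in total.

Along plays without a restart, the conditional probability of winning stays at least $1/2$. By Lévy's zero-one law, it converges almost surely to the indicator of winning. So almost all plays without a restart are winning.

Now play $\sigma_v$, and at each restart begin afresh with $\sigma_w$, where $w$ is the current node. The probability of at least $j$ restarts is at most $2^{-j}$. Almost surely there are finitely many restarts, and the suffix after the last one is winning. This strategy is also a strategy in $G$, so $v\in W^*$. ∎

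**Proof of Theorem 18.** Fix a decomposition $\mathcal D$. Call a nonempty set $I$ *$\mathcal D$-winning* if $\mathsf{anchor}(I)$ is winning, and *$\mathcal D$-losing* otherwise.

*The parity objective depends only on anchors.* Let $I$ be the set of nodes that a play visits infinitely often, and let $S=\mathsf{anchor}(I)$. The edges that are taken infinitely often form a strongly connected graph on $I$. Each of them has its anchor at or below $S$. If each of them were contained in a child of $S$, then $I$ would be contained in a single child, since the children are disjoint. This contradicts the choice of $S$. So some such edge has anchor $S$, and its priority is the greatest one, as lower sets are strictly smaller. Hence the play satisfies the parity objective if and only if $I$ is $\mathcal D$-winning.

Giving each node its own color, this is an Emerson-Lei objective on the same arena, with value $\mathsf{val}_{\mathcal D}$. Let $\mathsf{Low}_{\mathcal D}$ denote the property $\mathsf{Low}$ for this objective.

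*First claim.* Let $I$ be $\mathcal D$-winning, with anchor $S$. If $I$ were losing, then it would be contained in the child $\mathsf{los}(S)$ of $S$, contradicting the choice of $S$. So $I$ is winning, and $\mathsf{val}_{\mathcal D}\le\mathsf{val}$.

*Second claim.* By (1) and Lemma 11, $\mathrm{Check}(V,\mathsf{val})$ returns true. Starting from this call, retain the recursive calls made in steps 2 and 3, and in step 4 those of one successful alternative. All retained calls return true. Their nonempty sets form a decomposition $\mathcal D$: a winning set $S$ has the children $R(S)$, and a losing set has either the children $T$ and $S\setminus T$, or at most one child $S\setminus\{v\}$.

We show by induction on $|S|$ that $\mathsf{Low}_{\mathcal D}(S,\xi)$ holds eventually for every retained call $\mathrm{Check}(S,\xi)$. This is trivial for $S=\emptyset$. Otherwise $\mathsf{anchor}(S)=S$, so $S$ has the same status for both objectives. The bracketed tests do not depend on the objective.

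- Let $S$ be winning. A nonempty subset of $S$ that is not contained in $\mathsf{los}(S)$ has anchor $S$. So every $\mathcal D$-losing subset $T$ of $S$ is contained in $\mathsf{los}(S)$. By the induction hypothesis and inheritance to subsets, $\mathsf{Low}_{\mathcal D}(T,\xi)$ holds eventually for all these $T$. Together with the tests of step 2, Theorem 8.1 gives the claim.
- Let $S$ be losing. The tests of step 3 or 4 and the induction hypothesis for the retained calls show that eventually the condition of Theorem 8.2 holds for the new objective. This gives the claim.

At the root we obtain $\mathsf{Low}_{\mathcal D}(V,\mathsf{val})$, and hence $\mathsf{val}\le\mathsf{val}_{\mathcal D}$. ∎

**Proof of Lemma 21.** Let the priorities be given by $\Omega:V\to\{1,\dots,d\}$, where we may assume $d\le2n$. Put $r(v)=1$ if $\Omega(v)$ is even and $r(v)=0$ otherwise. For $\mu\in(0,1)^d$, let $x^\mu$ be the unique solution of the contracting system

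$$x(v)=\mu_{\Omega(v)}\,r(v)+(1-\mu_{\Omega(v)})\,\mathsf{Pre}(x)(v).\tag{2}$$

We use two known results.

- The parity value is $\mathsf{val}=\lim_{\mu_d\to0}\cdots\lim_{\mu_1\to0}x^\mu$ ([10, 17], see also [2]).
- The limit-average value of a game with rewards $r$ is the limit, as $\lambda\to0$, of the solution of $y=\lambda r+(1-\lambda)\mathsf{Pre}(y)$ [29].

*A single limit suffices.* The condition $x^\mu(v)\ge t$ on $(t,\mu)$ is expressed by an existential formula of degree $2$ with $O(nm)$ quantifiers. They range over $x$, $\mathsf{Pre}(x)$ and optimal mixed actions of both players. By Fact 12.2, the condition depends only on the signs of polynomials of degree less than $2^K$, for a number $K=O(nm)$.

Suppose that $\mu_j(\lambda)=\Theta(\lambda^{2^{-jK}})$ as $\lambda\to0$, and fix $t$. A monomial $\mu_1^{a_1}\cdots\mu_d^{a_d}$ with all $a_j<2^K$ is then $\Theta(\lambda^a)$, where $a=0.a_1a_2\ldots a_d$ in base $2^K$. So in each of the polynomials, the monomial with the lexicographically least $(a_1,\dots,a_d)$ dominates for small $\lambda$. The same monomial determines the eventual sign for the order $\mu_d\gg\dots\gg\mu_1$.

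Hence $x^{\mu(\lambda)}(v)\ge t$ has, for all small $\lambda$, the truth value that $x^\mu(v)\ge t$ has eventually. This is true if $t<\mathsf{val}(v)$ and false if $t>\mathsf{val}(v)$. Therefore $x^{\mu(\lambda)}\to\mathsf{val}$.

*Gadgets.* For a reward $r\in\{0,1\}$ and an exit node $e$, we define gadgets $H_k(e)$, all of whose nodes have reward $r$. The gadget $H_0(e)$ is a single node that leads to $e$. The gadget $H_{k+1}(e)$ consists of an entry node $s$ and a copy of $H_k(s)$. At $s$, both players have actions $1$ and $2$.

- The pair $(1,1)$ leads to a sink with reward $r$.
- The pair $(2,2)$ leads to the entry of $H_k(s)$.
- The other two pairs lead to $e$.

Let $y$ solve $y=\lambda r+(1-\lambda)\mathsf{Pre}(y)$ in a game that contains $H_k(e)$, and put $z=y(e)$. We claim that the entry of $H_k(e)$ has $y$-value $z+(r-z)c_k$, where $c_k\in[\lambda,1)$ depends only on $k$ and $\lambda$, and $c_k=\Theta(\lambda^{2^{-k}})$.

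For $k=0$ this holds with $c_0=\lambda$. For the inductive step, the intermediate value theorem gives $c\in[\lambda,1)$ with

$$c=\lambda+(1-\lambda)\frac{b}{1+b},\qquad\text{where } b=c+(1-c)c_k.\tag{3}$$

Substitute $y(s)=z+(r-z)c$ into the equation for $s$. By the induction hypothesis, the matrix at $s$ becomes $z+(r-z)\operatorname{diag}(1,b)$. Its value is $z+(r-z)\frac b{1+b}$, since either player forces this payoff by choosing action $1$ with probability $\frac b{1+b}$. So by (3) the equation for $s$ is satisfied. That equation is contracting in $y(s)$, so this is its only solution, and we put $c_{k+1}=c$.

Equation (3) is equivalent to $cb=\lambda+(1-c)c_k$. With $c\le b\le c+c_k$ and $\lambda\le c_k$, this yields

$$(1-2c)\,c_k\le c^2\le2c_k.$$

The upper bound shows that $c\to0$ as $\lambda\to0$. The two bounds then give $c_{k+1}=\Theta(\sqrt{c_k})$, which proves the claim.

*The reduction.* For every node $v$, add a gadget $H_{\Omega(v)K}(v)$ with reward $r(v)$, and call its entry $\hat v$. Give $v$ the reward $r(v)$, and redirect all original transitions into $v$ to $\hat v$. The new game has polynomial size. By the claim, the vector $(y(\hat v))_{v\in V}$ solves (2) for

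$$\mu_j=1-(1-c_{jK})(1-\lambda)=\Theta(\lambda^{2^{-jK}}).$$

Letting $\lambda\to0$ shows that the limit-average value of $\hat v$ is $\mathsf{val}(v)$. ∎
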